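# Stability of the monomial Gaussian Poincaré inequality by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam, Lu and Russanov proved a Poincaré inequality and its gradient stability for Gaussian measures with monomial weights, and deduced stability estimates for the Heisenberg uncertainty principle. We give a short proof of these results that uses only one-variable calculus, Fubini's theorem and Pythagoras' theorem. The main step is to divide a function of one variable by a quadratic polynomial and complete a square. The proof also doubles the constants in their weighted $L^2$ remainder terms.

## 1. Introduction

### The statements

All functions are real-valued. Fix $A=(\alpha_1,\dots,\alpha_N)$ with $\alpha_i\ge0$, and put
$$
x^A=\prod_i x_i^{\alpha_i},\qquad D=N+\sum_i\alpha_i,\qquad J=\{j:\alpha_j=0\}.
$$
The weight is *partial* if $J\ne\emptyset$ and *full* otherwise. Let $\Omega=\prod_i I_i$, where $I_i=\mathbb R$ for $i\in J$ and $I_i=(0,\infty)$ for $i\notin J$. Consider the probability measure
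$$
d\mu=Z^{-1}x^Ae^{-|x|^2/2}\,dx\quad\text{on }\Omega .
$$
Under $\mu$ the coordinates are independent, and $x_j$ is a standard Gaussian for $j\in J$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and set
$$
\bar u=\int u\,d\mu,\qquad \operatorname{Var}u=\|u-\bar u\|^2,\qquad b(u)=\int (u-\bar u)\,x\,d\mu\in\mathbb R^N .
$$

As in [1], $N_*$ is the space of functions in $C_c^\infty(\overline\Omega)$ with zero normal derivative on $\partial\Omega$, and $X_A$ is its completion under $\|u\|+\|\nabla u\|$.

**Theorem 1.** *For $u\in X_A$ and $b=b(u)$,*
$$
\|\nabla u\|^2-\operatorname{Var}u\ \ge\ \tfrac12\|\nabla u-b\|^2\ \ge\ \operatorname{Var}(u-b\cdot x). \tag{1}
$$
*In particular, $\|\nabla u\|^2\ge\operatorname{Var}u$. If $j\in J$, then $u=x_j$ gives equality in this Poincaré inequality, and $u=x_j^2$ gives equality throughout (1).*

The Poincaré inequality and the first inequality in (1), with their attainment, are the main results of Lam, Lu and Russanov [1, Theorems 1.1 and 1.2].

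For the uncertainty principle, let $\|\cdot\|_A$ and $\operatorname{dist}_A$ denote the norm and distance in $L^2(\Omega,x^Adx)$. Let $S_A$ be the completion of $N_*$ under $\|\nabla u\|_A+\|xu\|_A$. Put
$$
\delta_A(u)=\|\nabla u\|_A\|xu\|_A-\tfrac D2\|u\|_A^2,
$$
$$
E=\{ce^{-\beta|x|^2}\},\qquad F=\{(c+d\cdot x)e^{-\beta|x|^2}\},
$$
$$
R(u)^2=\inf_{c,d,\beta}\Big(\|u-ce^{-\beta|x|^2}\|_A^2+\|u-(c+d\cdot x)e^{-\beta|x|^2}\|_A^2\Big),
$$
where $c\in\mathbb R$, $d\in\mathbb R^N$ and $\beta>0$.

**Theorem 2.** *For $u\in S_A$,*
$$
\delta_A(u)\ \ge\ R(u)^2\ \ge\ \operatorname{dist}_A(u,E)^2+\operatorname{dist}_A(u,F)^2. \tag{2}
$$
*If $J\neq\emptyset$, some $u\notin E$ satisfies $\delta_A(u)=\operatorname{dist}_A(u,E)^2$. If $|J|\ge2$, some $u\notin F$ gives equality throughout (2).*

This contains [1, Theorems 1.8–1.10]. Section 4 derives the other theorems of [1].

### Earlier proofs

I know of three approaches.

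1. **Curvature and duality.** In [1], the Poincaré inequality comes from a $\Gamma_2$ computation and the Bakry–Émery theorem. For gradient stability, the authors solve a Neumann problem $-Lw=u-\bar u$, where $L$ has a drift that is singular on $\partial\Omega$. They integrate the Bochner formula for $w$ and apply the Poincaré inequality to each $\partial_iw$. In [2] they extend this method to weights satisfying a convexity condition. It is the only earlier proof I know of the first inequality in (1) for general $A$.

2. **Eigenfunction expansions.** For $A=0$, Hermite expansions give (1) and a hierarchy of refinements [1, 3]. For full weights, Laguerre expansions give the sharp inequality $\|\nabla u\|^2\ge2\operatorname{Var}u$ and its refinements [4]. That inequality is also derived in [4] from an integrated curvature criterion. The expansions rest on the completeness of the eigenfunctions and on a Parseval formula for the energy.

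3. **Integer exponents.** For integer $A$, Lam, Lodha, Lu and Sengupta [5] reduce the weighted Poincaré inequality to the classical Gaussian one.

The sharp bound $\delta_0(u)\ge\operatorname{dist}_0(u,E)^2$, and the reduction of such bounds to a Poincaré inequality, are due to Cazacu, Flynn, Lam and Lu [6].

### What is new

The contribution is the proof. It treats unweighted, partial and full weights together. It solves no differential equation, takes no second derivative of $u$, and uses no semigroup, self-adjoint extension or infinite expansion. It assumes no functional inequality, not even the classical Gaussian Poincaré inequality.

Both theorems follow from
$$
\|\nabla u\|^2\ \ge\ 2\operatorname{Var}u-\sum_{j\in J}b_j(u)^2. \tag{3}
$$
This inequality is known for $A=0$ and for full weights, and in general it could be read off from a Hermite–Laguerre expansion. Steps 1 and 2 below prove it directly.

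Step 3 obtains (1) by applying (3) to $u\pm b\cdot x$. This replaces the duality argument. The spectral equivalence between $L^2$ and gradient stability discussed in [3] does not directly give (1), because $x_i$ is not an eigenfunction when $\alpha_i>0$.

There are two by-products. The factor $\frac12$ in the $L^2$ remainders of [1, Proposition 1.2, Theorems 1.6 and 1.9] becomes $1$. The proof also works for exponents $\alpha_i>-1$, where the curvature condition can fail.

The tools are classical. The square in Step 1 is the Jacobi–Picone identity. Subtracting an interpolant before dividing adapts the proof of Wirtinger's inequality in [7, §7.7]. Step 2 is a three-term form of the Hoeffding–Efron–Stein decomposition [8].

## 2. Proof of Theorem 1

Call a function *tame* if it is smooth up to the boundary, and both it and its gradient grow at most polynomially. Functions in $N_*$ are tame, and every term in (1) and (3) is continuous in the norm of $X_A$. So it suffices to prove (1) and (3) for tame functions. No boundary condition is used.

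### Step 1. One variable

Let $\rho(t)=Ct^\alpha e^{-t^2/2}$ be the probability density of one coordinate, on its interval $I$. In this step, norms are taken in $L^2(I,\rho\,dt)$.

Let $P^0$ be the orthogonal projection onto the constants. If $I=\mathbb R$, let $P^1$ be the orthogonal projection onto the multiples of $t$. If $I=(0,\infty)$, let $P^1=0$. Put $P^2=\mathrm{Id}-P^0-P^1$. These three projections are mutually orthogonal. We claim that every tame $f$ satisfies
$$
\|f'\|^2\ \ge\ \|P^1f\|^2+2\|P^2f\|^2. \tag{4}
$$

Let $\varphi(t)=t^2-1-\alpha$, so that $(\rho\varphi')'=-2\rho\varphi$. Divide $f$ by $\varphi$ with remainder:
$$
f=\varphi h+\ell .
$$
On the half-line, $\ell$ is the constant $f(\sqrt{1+\alpha})$. On the line, where $\alpha=0$, $\ell$ is the affine function that agrees with $f$ at $\pm1$. In both cases $f-\ell$ vanishes at the zeros of $\varphi$ in $\overline I$. These zeros are simple, so $h$ is tame.

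The product rule gives
$$
\rho\,\big[((\varphi h)')^2-2(\varphi h)^2\big]=\rho\,(\varphi h')^2+(\rho\varphi'\varphi h^2)'.
$$
Since $\rho\varphi'=2Ct^{\alpha+1}e^{-t^2/2}$, the function $\rho\varphi'\varphi h^2$ tends to $0$ at both ends of $I$. Integrating, we get
$$
\|f'-\ell'\|^2\ \ge\ 2\|f-\ell\|^2. \tag{5}
$$

On the half-line, $\ell'=0$ and $\|f-\ell\|\ge\|P^2f\|$, so (4) follows.

On the line, put $q=\ell'$ and $p=\int tf\rho\,dt=\int f'\rho\,dt$. Then $P^1f=pt$, and
$$
\|f'-\ell'\|^2=\|f'\|^2-p^2+(p-q)^2,\qquad \|f-\ell\|^2\ge(p-q)^2+\|P^2f\|^2 .
$$
Substituting in (5) gives (4), since $\|P^1f\|^2=p^2$.

### Step 2. Several variables

Let $P_i^0,P_i^1,P_i^2$ be the same projections acting in the variable $x_i$. Projections in different variables commute by Fubini's theorem. Hence $u$ is the finite orthogonal sum of the functions
$$
u_k=P_1^{k_1}\cdots P_N^{k_N}u,\qquad k\in\{0,1,2\}^N .
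$$
Apply (4) to $u$ in the variable $x_i$, and integrate over the other variables:
$$
\|\partial_iu\|^2\ \ge\ \|P_i^1u\|^2+2\|P_i^2u\|^2=\sum_k k_i\|u_k\|^2 .
$$
Summing over $i$, with $|k|=k_1+\dots+k_N$, gives
$$
\|\nabla u\|^2\ \ge\ \sum_k|k|\,\|u_k\|^2\ \ge\ 2\sum_{k\ne0}\|u_k\|^2-\sum_{|k|=1}\|u_k\|^2 .
$$
Now $u_0=\bar u$, so the sum over $k\ne0$ equals $\operatorname{Var}u$. Also, $u_{e_j}=b_j(u)x_j$ for $j\in J$, and $u_{e_j}=0$ for $j\notin J$. This proves (3).

### Step 3. Two substitutions

Write $b=b(u)$, $s=\sum_{j\in J}b_j^2\le|b|^2$ and $u_\pm=u\pm b\cdot x$. The coordinates are independent and $\operatorname{Var}x_j=1$ for $j\in J$. Therefore
$$
b_j(u_-)=0,\qquad b_j(u_+)=2b_j\qquad(j\in J),
$$
and
$$
\operatorname{Var}u_+=\operatorname{Var}u+2|b|^2+\sum_i b_i^2\operatorname{Var}x_i\ \ge\ \operatorname{Var}u+2|b|^2+s .
$$

Inequality (3) for $u_-$ is the second inequality in (1). Inequality (3) for $u_+$ gives
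$$
\|\nabla u+b\|^2\ \ge\ 2\operatorname{Var}u+4|b|^2+2s-4s\ \ge\ 2\operatorname{Var}u+2|b|^2 .
$$
By the parallelogram law,
$$
\|\nabla u-b\|^2=2\|\nabla u\|^2+2|b|^2-\|\nabla u+b\|^2\ \le\ 2\big(\|\nabla u\|^2-\operatorname{Var}u\big).
$$
This is the first inequality in (1).

### Attainment

Let $j\in J$. For $u=x_j$ we have $\|\nabla u\|^2=\operatorname{Var}u=1$. For $u=x_j^2$ we have $b=0$, $\|\nabla u\|^2=4$ and $\operatorname{Var}u=2$, so all three members of (1) equal $2$.

Both functions lie in $X_A$. Indeed, take a radial $\chi\in C_c^\infty(\mathbb R^N)$ equal to $1$ near the origin. The functions $u(x)\chi(x/n)$ are even in each $x_i$ with $i\notin J$, so they belong to $N_*$. They converge to $u$ in the norm of $X_A$ by dominated convergence. ∎

## 3. Proof of Theorem 2

We use the change of unknown from [6]. For tame $v$, put $c=\bar v$ and $d=\sum_{j\in J}b_j(v)e_j$. Then $\|v-c-d\cdot x\|^2=\operatorname{Var}v-|d|^2$, so (3) reads
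$$
\|\nabla v\|^2\ \ge\ \|v-c\|^2+\|v-c-d\cdot x\|^2. \tag{6}
$$
Let $u=ve^{-|x|^2/4}$. Multiplying (6) by $Z$ gives $Z\|\nabla v\|^2\ge R(u)^2$.

Integration by parts in each variable gives
$$
\int_\Omega u\,(x\cdot\nabla u)\,x^Adx=-\tfrac D2\|u\|_A^2 .
$$
There is no boundary term, because $x_ix^A$ vanishes at $x_i=0$. Hence
$$
Z\|\nabla v\|^2=\big\|\nabla u+\tfrac12xu\big\|_A^2=\delta_A(u)+\big(\|\nabla u\|_A-\tfrac12\|xu\|_A\big)^2. \tag{7}
$$

Now let $u\in N_*$ be nonzero. Replacing $u(x)$ by $u(\lambda x)$, with $\lambda>0$, multiplies both $\delta_A(u)$ and $R(u)^2$ by $\lambda^{-D}$. It multiplies $\|\nabla u\|_A/\|xu\|_A$ by $\lambda^2$. We may therefore assume that this ratio is $\frac12$. Then (7), with $v=ue^{|x|^2/4}$, gives
$$
\delta_A(u)=Z\|\nabla v\|^2\ge R(u)^2 .
$$

In particular $\delta_A\ge0$ on $N_*$, so the norm of $S_A$ controls $\|\cdot\|_A$. Also, $R$ is $\sqrt2$-Lipschitz for $\|\cdot\|_A$, being the distance from the pair $(u,u)$ to a fixed set. The inequality thus extends to $S_A$ by continuity. The second inequality in (2) is immediate from the definition of $R$.

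For attainment, let $j\in J$ and $u=x_je^{-|x|^2/4}$. By parity, $u$ is orthogonal to $E$, so $\operatorname{dist}_A(u,E)^2=\|u\|_A^2=Z$. By (7), $\delta_A(u)\le Z$, and (2) forces equality.

If $j,k\in J$ are distinct, take $u=x_jx_ke^{-|x|^2/4}$. By parity, $u$ is orthogonal to $F$, so both squared distances in (2) equal $Z$. By (7), $\delta_A(u)\le2Z$, so equality holds throughout (2). Both examples lie in $S_A$, by the cutoff used in Section 2. ∎

## 4. The other statements of [1], and an extension

**Theorems 1.3, 1.4 and Proposition 1.2 of [1].** The two theorems follow from Theorem 1 with $A=0$, and $x_1^2$ gives equality in both. The proposition, after collecting terms, says that
$$
\|\nabla u\|^2-\operatorname{Var}u\ge\tfrac12\operatorname{Var}(u-b\cdot x).
$$
Theorem 1 gives this with constant $1$, which is sharp for every partial weight.

**Theorems 1.5–1.7 of [1].** Let $\mu_\lambda$ be the probability measure on $\Omega$ proportional to $x^Ae^{-|x|^2/(2\lambda^2)}dx$, and let $\mathbb R^J=\operatorname{span}\{e_j:j\in J\}$. Applying (6) to $v(x)=u(\lambda x)$ gives
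$$
\lambda^2\!\int|\nabla u|^2d\mu_\lambda\ \ge\ \inf_{c\in\mathbb R,\ d\in\mathbb R^J}\int\big(|u-c|^2+|u-c-d\cdot x|^2\big)\,d\mu_\lambda . \tag{8}
$$
By continuity, this holds on the completion of $N_*$ associated with $\mu_\lambda$.

- Dropping the second square gives Theorem 1.5, with equality for $u=x_j$, $j\in J$.
- The case $A=0$ is Theorem 1.7. For $u=x_1^2$, both sides equal $4\lambda^4$.
- In Theorem 1.6 the second square is replaced by $\frac12|u-c-(d'-cm)\cdot(x-m)|^2$, where $m=\int x\,d\mu$ and the infimum is over $c\in\mathbb R$ and $d'\in\mathbb R^N$. Take $d'=d+cm$. Since $d\cdot m=0$ for $d\in\mathbb R^J$, (8) gives that theorem with $1$ in place of $\frac12$.

**Theorems 1.8–1.10 of [1].** Theorem 1.8 follows by dropping the last term of (2), and Theorem 1.10 is the case $A=0$. Theorem 1.9 is the same bound with $\frac12\operatorname{dist}_A(u,F)^2$ as the last term. The square on this distance is missing from the statement in [1], but it appears in the proof there and is required by homogeneity.

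**Negative exponents.** On a half-line we used only that $t^\alpha$ is integrable at $0$, that $t^{\alpha+1}\to0$ there, and that $\varphi$ has a simple positive zero. So Theorems 1 and 2 hold, with the same proofs, when each half-line factor carries any exponent $\alpha_i>-1$ and $J$ indexes the unweighted whole-line factors. For $-1<\alpha<0$, the function $-(\log\rho)''=1+\alpha/t^2$ is unbounded below, so the curvature hypothesis of [1, 2] fails.
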